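\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smirnov's theorem without compactness]
{Critical percolation in the plane:\\ Smirnov's theorem without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's theorem: for critical site percolation
on the triangular lattice, separation probabilities converge uniformly to
harmonic conformal invariants. Cardy's formula is a particular case.
Equicontinuity estimates and subsequential limits are replaced by one
contour integral, whose integrand has constant argument on the boundary
of an equilateral triangle. The proof works in every simply connected domain.
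\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about site percolation on the triangular lattice at
$p=\frac12$. S.~Smirnov \cite{Smirnov} proved that the probability for a
point of a conformal triangle to be cut off from one of the sides by a simple
open path converges, as the mesh tends to zero, to a conformally invariant
harmonic function. Its boundary values give the crossing probabilities
predicted by J.~Cardy \cite{Cardy}. We give a simpler proof of this theorem,
for interior as well as boundary points and with no regularity assumption on
the domain. The consequences for scaling limits of curves, drawn in the second
part of \cite{Smirnov}, are not revisited. For background on percolation see
\cite{Kesten,Werner}.

Smirnov's proof was shortened by V.~Beffara \cite{Beffara}, and later by
M.~Khristoforov and S.~Smirnov \cite{KS}, whose version is the simplest we
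know. These proofs share a plan. A combinatorial identity says that a certain
observable is holomorphic in a discrete sense. A separate percolation argument
shows that the observables are equicontinuous up to the boundary; for general
domains \cite{KS} combines a surgery on loop configurations with extremal
length estimates. Then one extracts a subsequential limit, applies Morera's
theorem, and identifies the limit from its boundary values.

We keep the combinatorial identity and replace the rest of the plan. To see
the idea, let $g$ be holomorphic in an equilateral triangle $T$, continuous up
to the boundary, and suppose that it maps each side into itself. On a side
with direction $e$, both $g(w)-w$ and $dw$ are real multiples of $e$, so
$(g(w)-w)^2\,dw$ is a nonnegative multiple of $e^3$. But $e^3$ is the same for
all three sides. Therefore Cauchy's theorem,
\begin{equation}\label{eq:idea}
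\oint_{\partial T}(g(w)-w)^2\,dw=0,
\end{equation}
forces $g$ to be the identity.

This argument tolerates errors, so it can be used before passing to the limit.
At a fixed small mesh the observable is uniformly close to a holomorphic
function, by Cauchy's formula. Then (\ref{eq:idea}) shows that on the boundary
it is close, in the mean square, to the conformal map onto $T$. Its boundary
values are crossing probabilities, which are \emph{monotone} along each arc,
and for monotone functions a mean square estimate implies a uniform one. The
maximum principle carries that estimate inside. No modulus of continuity is
needed, and the shape of the boundary does not enter. The
Russo--Seymour--Welsh theory is used once, to bound the probability that a
single site belongs to a large cluster.

Several ingredients are borrowed. The identities (\ref{eq:rot}) and
(\ref{eq:der}) below are Smirnov's, and the complex observable $F$ is used in
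\cite{Beffara}. We obtain the identities from the loop configurations with
disorders of \cite{KS}, by the symmetric difference bijection of
\cite[Lemma~3.1]{KSS}. It is remarked in \cite{KS} that such configurations
should reproduce Smirnov's functions; since the theorem concerns those
functions, we include the verification. The observable was compared with a
Cauchy integral by I.~Binder, L.~Chayes and H.~K.~Lei \cite{BCL}. They, and
independently D.~Mendelson, A.~Nachmias and S.~Watson \cite{MNW}, obtained
power rates of convergence by considerably longer arguments, which rely on
H\"older estimates. That monotonicity improves convergence to uniform
convergence is familiar from the theorems of Dini and P\'olya. What we have not
seen elsewhere is the use of (\ref{eq:idea}) together with monotonicity
(Lemma~\ref{lem:rigid}), and the resulting proof without equicontinuity.

\subsubsection*{Setup and notation}
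Sites are represented by the closed hexagons of the dual lattice, of side
$\delta$. They are colored blue or yellow, independently and with equal
probabilities. The words \emph{vertex} and \emph{edge} refer to the hexagonal
lattice, so vertices are the centers of the faces of the triangular lattice.

A \emph{lattice domain} $D$ is a finite union of hexagons bounded by a simple
closed curve. Their vertices and edges form a plane graph $G$. A \emph{corner}
is a vertex belonging to only one hexagon of $D$. We always mark three corners
$u_1,u_2,u_3$, in counterclockwise order, and read indices modulo $3$. The
closed boundary arc from $u_{j+1}$ to $u_{j+2}$, opposite to $u_j$, is denoted
by $A_j$.

Put $\tau=e^{2\pi i/3}$. Let $T$ be the closed triangle with vertices $\tau^j$
and sides $S_j=[\tau^{j+1},\tau^{j+2}]$. Let $\varphi_D\colon D\to T$ be the
homeomorphism which is conformal inside and sends $u_j$ to $\tau^j$. The letter
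$C$ and the symbol $O(\cdot)$ involve absolute constants only. Two classical
estimates that we quote are stated in the Appendix.

\section{Harmonic conformal invariants}\label{sec:inv}

A \emph{$j$-crossing} of $D$ is a simple path of adjacent hexagons of $D$, drawn
through their centers and prolonged at its two ends to the midpoints of an edge
of $A_{j+1}$ and an edge of $A_{j+2}$. It cuts $D$ into two parts, one
containing $u_j$ and the other $A_j$. For a vertex $v$ of $G$, let $Q_j(v)$ be
the event that some blue $j$-crossing separates $v$ from $A_j$, and put
$$H_j(v)=\Prob\bigl(Q_j(v)\bigr).$$

Now let $\Omega\neq\C$ be a simply connected domain with three prime ends
$a_1,a_2,a_3$ in counterclockwise order. Let $\varphi$ map it conformally onto
the interior of $T$, sending $a_j$ to $\tau^j$. Smirnov's harmonic functions
are the barycentric coordinates of $\varphi$:
$$h_j=\tfrac13\bigl(1+2\operatorname{Re}(\tau^{-j}\varphi)\bigr).$$
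We define $h_j^D$ from $\varphi_D$ by the same formula.

To discretize $\Omega$, put $o=\varphi^{-1}(0)$, take the union of all hexagons
contained in $\Omega\cap B(o,1/\delta)$, and let $D_\delta$ be its component
containing $o$. (The disc matters only if $\Omega$ is unbounded.) As $\Omega$
is simply connected, $D_\delta$ has no holes and is a lattice domain. Mark any
corners $u_j^\delta$ that tend to the prime ends $a_j$, meaning that
$\varphi(u_j^\delta)\to\tau^j$. We check in Section~\ref{sec:limit} that such
corners exist and come in counterclockwise order. Let $H_j^\delta$ be the
functions $H_j$ of $D_\delta$.

\begin{thm}[Smirnov]\label{thm:main}
The functions $H_j^\delta$ converge to $h_j$ uniformly:
$$\max_{v}\,\bigl|H_j^\delta(v)-h_j(v)\bigr|\to0\qquad\text{as }\delta\to0,$$
where $v$ runs over all vertices of $D_\delta$, including those on the boundary.
\end{thm}

In particular the limit is conformally invariant. For a vertex $x\in A_3$, the
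event $Q_2(x)$ says that a blue path joins the arcs $u_1x$ and $u_2u_3$. Hence:

\begin{cor}[Cardy's formula, in Carleson's form]
If $x^\delta$ are vertices on the arc $u_1^\delta u_2^\delta$ and
$\varphi(x^\delta)\to w\in[\tau,\tau^2]$, then the probability of a blue
crossing from $u_1^\delta x^\delta$ to $u_2^\delta u_3^\delta$ tends to
$|w-\tau|/|\tau^2-\tau|$.
\end{cor}

All the percolation is contained in an estimate at a fixed mesh. Let $L$ be the
diameter of a lattice domain $D$. Let $R_j(v)$ be the infimum of the diameters
of curves in $D$ joining $v$ to $A_j$, and put, as in \cite{KS},
$$r=\min_v\,\max_j\,R_j(v)>0.$$

\begin{thm}\label{thm:lattice}
There is an absolute constant $\lambda>0$ such that for every lattice domain
$D$ and every vertex $v$ of $G$
$$\bigl|H_j(v)-h_j^D(v)\bigr|\le
C\left(\Bigl(\frac\delta r\Bigr)^{\lambda}\log\frac L\delta\right)^{1/3}.$$
\end{thm}

We prove Theorem~\ref{thm:lattice} in the rest of this section. Passing from it
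to Theorem~\ref{thm:main} is a matter of conformal maps only, and is done in
Section~\ref{sec:limit}.

\subsection{Proof of Theorem~\ref{thm:lattice}}

Rescale so that $\delta=1$. Draw three disjoint simple curves outside $D$, from
$u_1,u_2,u_3$ to infinity, each setting out along the third lattice edge at its
corner. We call them \emph{rays} and regard them as extra edges of $G$. All
degrees in the enlarged graph $G^+$ are at most $3$. It has three unbounded
faces, $O_j$ being the one along $A_j$.

Given $j$, paint $O_j$ yellow and the other two unbounded faces blue. Let
$\omega$ be the set of edges of $G^+$ with different colors on their two sides.
This identifies the colorings of $D$ with the edge sets that have all degrees
even and contain the rays $j+1$ and $j+2$ but not the ray $j$. Such a set
consists of disjoint loops and one path $\gamma$, the \emph{interface}, which
begins and ends with these two rays. The faces along $\gamma$ are blue on the
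side of the ray $j$, and yellow on the other side.

\begin{lem}[Crossings and the interface]\label{lem:dual}
The event $Q_j(v)$ occurs if and only if $v$ is joined to $u_j$ by a path in
$G$ having no vertex on $\gamma$.
\end{lem}

\begin{proof}
We use planar duality \cite[\S4.6]{Diestel}: the edges of a connected plane
graph that are cut by a simple dual cycle are the edges joining two
complementary connected sets of vertices, and conversely. The $j$-crossings are
the simple dual cycles of $G$ that cut an edge of $A_{j+1}$ and an edge of
$A_{j+2}$.

An edge cut by a blue $j$-crossing is blue on both sides, so it is not in
$\gamma$. Thus $\gamma$ misses the part of $D$ containing $u_j$, and the
vertices in that part form a connected set. This proves one implication.

Conversely, delete the vertices of $\gamma$ from $G$, and suppose that $u_j$ and
$v$ lie in one component $K$ of what is left. All other components are attached
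to $\gamma$, so the complement of $K$ in $G$ is connected, and the edges leaving
$K$ are those cut by a simple dual cycle. Each of $A_{j+1}$ and $A_{j+2}$ joins
$u_j$ to a vertex of $\gamma$, hence contains such an edge. So the cycle is a
$j$-crossing separating $K$ from $A_j$. Every edge it cuts ends on $\gamma$ and
lies on the side of the ray $j$. The two faces at this edge are therefore blue,
and so is the crossing.
\end{proof}

For a vertex $v$, let $W(v)$ consist of the edge sets $\xi$ of $G^+$ that contain
all three rays and have odd degree at $v$ and even degree elsewhere. The
symmetric difference with a fixed path, running along the ray $j$ and then in
$G$ to $v$, shows that $W(v)$ has as many elements as there are colorings. We
give it the uniform measure.

Follow $\xi$ inward from each ray, until you either reach $v$ or leave along
another ray; call the resulting path a \emph{strand}. There are two
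possibilities. Either only one strand reaches $v$, say the $j$-th, and we say
that $\xi$ has \emph{type $j$}; or all three do, and we call $\xi$ a
\emph{tripod}. Let $t(v)$ be the probability of a tripod. For each of the three
unit vectors $\eta$ leading from $v$ along a lattice edge, let $p_j(v,\eta)$ be
the probability of a tripod whose $j$-th strand leaves $v$ in the direction
$\eta$. The strands of a tripod meet only at $v$, so they leave $v$ in the same
cyclic order as they go to infinity. Hence
\begin{equation}\label{eq:rot}
p_{j+1}(v,\tau\eta)=p_j(v,\eta),\qquad\qquad\sum_jp_j(v,\eta)=t(v).
\end{equation}

\begin{lem}[Switching]\label{lem:switch}
For every vertex $v$, and every edge of $G$ from $v$ to $v'=v+\eta$,
\begin{align}
H_1(v)+H_2(v)+H_3(v)&=1-t(v),\label{eq:sum}\\
H_j(v')-H_j(v)&=p_j(v,\eta)-p_j(v',-\eta),\label{eq:der}\\
t(v)&\le Cr^{-\lambda}.\label{eq:tripod}
\end{align}
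\end{lem}

\begin{proof}
Fix $j$. Call a path $\gamma$ from the ray $j+1$ to the ray $j+2$
\emph{admissible} if some path begins with the ray $j$, ends at $v$, and meets
$\gamma$ at most at $v$. For each admissible $\gamma$ fix one such path
$\alpha(\gamma)$.

If $\xi$ has type $j$ or is a tripod, its strands $j+1$ and $j+2$ make up an
admissible path $\gamma$. Since $\alpha(\gamma)$ shares no edge with $\gamma$,
the symmetric difference $\omega=\xi\,\triangle\,\alpha(\gamma)$ is a coloring
with interface $\gamma$. The same operation recovers $\xi$ from $\omega$. So we
have a bijection, preserving $\gamma$ and probabilities, between these $\xi$
and the colorings with admissible interface.

Type $j$ corresponds to admissible interfaces with $v\notin\gamma$, that is, by
Lemma~\ref{lem:dual}, to $Q_j(v)$. So $H_j(v)$ is the probability of type $j$,
which gives (\ref{eq:sum}).

Tripods correspond to admissible interfaces with $v\in\gamma$. Then the $j$-th
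strand and $\alpha(\gamma)$ both reach $v$ along the only edge at $v$ that is
not in $\gamma$. The colorings for which this edge is $vv'$ are those where
$v\in\gamma$ and $v'$ is joined to $u_j$ off $\gamma$. By Lemma~\ref{lem:dual}
again,
$$p_j(v,\eta)=\Prob\bigl(Q_j(v')\setminus Q_j(v)\bigr).$$
Subtracting the same identity with $v$ and $v'$ exchanged gives (\ref{eq:der}).

Finally, $t(v)\le\Prob(v\in\gamma)$ for each $j$; choose $j$ with
$R_j(v)\ge r$. If $v\in\gamma$, the faces along the yellow side of $\gamma$
lead from $v$ to $O_j$. So one of the hexagons at $v$ lies in a connected union
of yellow hexagons of $D$ that meets $A_j$. This union has diameter at least
$r$, and Lemma~\ref{lem:rsw} gives (\ref{eq:tripod}).
\end{proof}

Define the observable
$$F(v)=\sum_j\tau^jH_j(v).$$

\begin{lem}[Cauchy's formula]\label{lem:cauchy}
There is a function $g$, holomorphic in a neighborhood of $D$, such that
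$$|g(z)-F(v)|\le Cr^{-\lambda}\log L$$
whenever $z$ lies on an edge of $G$ and $v$ is an endpoint of that edge nearest
to $z$.
\end{lem}

\begin{proof}
By (\ref{eq:rot}), the number
$\beta(v)=\eta^{-1}\sum_j\tau^jp_j(v,\eta)$ does not depend on $\eta$, and
$|\beta(v)|\le t(v)\le Cr^{-\lambda}$. Identity (\ref{eq:der}) becomes
$F(v')-F(v)=(\beta(v)+\beta(v'))\,\eta$. In other words, the linear functions
$$f_v(z)=F(v)+2\beta(v)(z-v)$$
of two adjacent vertices agree at the midpoint of the edge between them.

Let $\Delta_v$ be the face of the triangular lattice centered at $v$. For $z$
inside $\Delta_v$, Cauchy's formula gives
$$f_v(z)=\sum_{w}\frac1{2\pi i}\oint_{\partial\Delta_w}
\frac{f_w(\zeta)}{\zeta-z}\,d\zeta,$$
the sum being over all vertices $w$ of $G$. Each side of $\Delta_w$ is the dual
$e^*$ of a lattice edge $e$. If $e$ is not in $G$, then neither hexagon at $e$
is in $D$, and $e^*$ is disjoint from $D$. We define $g(z)$ as the total
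contribution of such sides. It is holomorphic near $D$.

If $e=ww'$ is an edge of $G$ with midpoint $m$, then $e^*$ is traversed once in
each direction, and contributes
\begin{equation}\label{eq:jump}
\pm\frac{\beta(w)-\beta(w')}{\pi i}\int_{e^*}\frac{\zeta-m}{\zeta-z}\,d\zeta.
\end{equation}
Let $z$ lie on an edge of $G$. The integrand is bounded: either $z\in e$ and
$|\zeta-m|\le|\zeta-z|$, or $z$ is at distance at least $\frac12$ from $e^*$.
Moreover $\int_{e^*}(\zeta-m)\,d\zeta=0$, so for $|z-m|\ge2$ the integral equals
$$-\int_{e^*}\frac{(\zeta-m)^2}{(\zeta-z)(m-z)}\,d\zeta=O\bigl(|z-m|^{-2}\bigr).$$
Thus (\ref{eq:jump}) is $O\bigl(r^{-\lambda}/(1+|z-m|^2)\bigr)$. Summing over
the edges, we get $|f_v(z)-g(z)|\le Cr^{-\lambda}\log L$ on the half-edges at
$v$, up to the midpoints by continuity. There also $|f_v(z)-F(v)|\le|\beta(v)|$,
and the lemma follows.
\end{proof}

Say that a function $g$ on $\partial D$ is \emph{$\eps$-monotone} if for each $j$
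there is a map $\mu_j\colon A_j\to S_j$ which weakly preserves the
counterclockwise order and satisfies $|g-\mu_j|\le\eps$ on $A_j$. The maps
$\mu_j$ need not be continuous or onto.

\begin{lem}[Rigidity of the triangle]\label{lem:rigid}
Let $g$ be continuous on $D$, holomorphic inside, and $\eps$-monotone on
$\partial D$, where $\eps\le1$. Then $|g-\varphi_D|\le C\eps^{1/3}$ everywhere
in $D$.
\end{lem}

\begin{proof}
Composing with $\varphi_D^{-1}$, we may replace $D$ by $T$ and $\varphi_D$ by the
identity. Parametrize $S_j$ by $w=\tau^{j+1}+se_j$, where $0\le s\le1$ and
$e_j=\tau^{j+1}(\tau-1)$. By assumption, there are nondecreasing functions
$n_j\colon[0,1]\to[0,1]$ such that
$$g(w)-w=(n_j(s)-s)\,e_j+O(\eps)\qquad\text{on }S_j.$$
Since $e_j^3=(\tau-1)^3$ for every $j$, Cauchy's theorem gives
$$0=\oint_{\partial T}(g(w)-w)^2\,dw
=(\tau-1)^3\sum_j\int_0^1(n_j(s)-s)^2\,ds+O(\eps).$$
So each of the three integrals is $O(\eps)$.

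Suppose that $n_j(s_0)=s_0+M$ with $M>0$. Then $s_0+M\le1$, and by monotonicity
$n_j(s)-s\ge s_0+M-s$ on $[s_0,s_0+M]$. Hence the $j$-th integral is at least
$M^3/3$. If $n_j(s_0)=s_0-M$, the interval $[s_0-M,s_0]$ gives the same bound.
Therefore $|g(w)-w|\le C\eps^{1/3}$ on $\partial T$, and by the maximum
principle on all of $T$.
\end{proof}

We can now finish the proof. Let $v$ be a vertex of $A_j$. Then $H_j(v)=0$, and
(\ref{eq:sum}) gives
$$F(v)=\tau^{j+1}+H_{j+2}(v)\,(\tau^{j+2}-\tau^{j+1})-t(v)\,\tau^{j+1}.$$
Here $H_{j+2}(v)$ is the probability that a blue path joins $A_{j+1}$ to the part
of $A_j$ between $u_{j+1}$ and $v$. It does not decrease as $v$ moves
counterclockwise along $A_j$. So by (\ref{eq:tripod}) the function $g$ of
Lemma~\ref{lem:cauchy} is $\eps$-monotone, with $\eps=Cr^{-\lambda}\log L$.

If $\eps>1$ the theorem is trivial. Otherwise Lemmas~\ref{lem:cauchy}
and~\ref{lem:rigid} give $|F(v)-\varphi_D(v)|\le C\eps^{1/3}$ at every vertex of
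$G$. It remains to note that, by (\ref{eq:sum}),
$$H_j=\tfrac13\bigl(1-t+2\operatorname{Re}(\tau^{-j}F)\bigr),$$
and Theorem~\ref{thm:lattice} is proved.\qed

\begin{rem}
Theorem~\ref{thm:lattice} is indifferent to the way the lattice domains are
produced. Suppose they lie in a fixed disc and the points $\varphi_D^{-1}(0)$
stay away from their boundaries, as under the Carath\'eodory convergence
considered in \cite{KS}. Then $r$ is bounded below, as observed in
\cite[\S5]{KS}. Indeed, three curves joining a vertex to the three arcs
separate $\varphi_D^{-1}(0)$ from an arc of harmonic measure $\frac13$, so they
cannot all be small. Hence $H_j-h_j^D\to0$ uniformly in this setting too.
\end{rem}

\section{Passage to the limit}\label{sec:limit}

To deduce Theorem~\ref{thm:main} we need to know that $\varphi_{D_\delta}$ is
uniformly close to $\varphi$, and that $r$ stays bounded below. For Jordan
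domains this is classical. To cover arbitrary prime ends, we apply
Lemma~\ref{lem:rigid} once more, this time to $\varphi$. Below, $o(1)$ denotes
quantities that tend to zero with $\delta$, uniformly in everything else.

\subsection{The boundary values of $\varphi$}
Each edge of $\partial D_\delta$ borders one hexagon outside $D_\delta$. Call the
edge \emph{exposed} if this hexagon is not contained in $\Omega$. An edge that
is not exposed lies within $2\delta$ of the complement of $B(o,1/\delta)$. For
small $\delta$ exposed edges exist, since a segment from $o$ to $\partial\Omega$
has to leave $D_\delta$.

In each hexagon not contained in $\Omega$ fix a point outside $\Omega$. From the
midpoint $m$ of each exposed edge, draw the segment toward the point fixed in
its outer hexagon, up to but excluding the first point of $\partial\Omega$.
These segments $\sigma_m$ lie in $\Omega$, are pairwise disjoint, and meet
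$D_\delta$ only at their starting points. By Lemma~\ref{lem:koebe}, applied to
$\sigma_m$ and to its tails, $\varphi(\sigma_m)$ has diameter $o(1)$ and lands at
a point $y(m)\in\partial T$. The arcs $\varphi(\sigma_m)$ are disjoint and cross
the ring between $\varphi(\partial D_\delta)$ and $\partial T$. So the points
$y(m)$ come in the same cyclic order as the points $m$, with coincidences
allowed.

For any $z\in\partial D_\delta$, put $y(z)=y(m)$, where $m$ is the last exposed
midpoint at or before $z$ in counterclockwise order. The arc from $m$ to $z$
either has length at most $\delta$ or lies within $3\delta$ of the complement of
$B(o,1/\delta)$. In both cases its spherical diameter is $o(1)$. By
Lemma~\ref{lem:koebe},
\begin{equation}\label{eq:y}
\varphi=y+o(1)\quad\text{on }\partial D_\delta,
\end{equation}
where $y\colon\partial D_\delta\to\partial T$ weakly preserves the cyclic order.

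The curve $\varphi(\partial D_\delta)$ surrounds $0$, so it meets each segment
$[0,\tau^j]$. By (\ref{eq:y}) it does so at distance $o(1)$ from $\tau^j$. Every
boundary point of $D_\delta$ is within six edges of a corner, so
Lemma~\ref{lem:koebe} provides corners with $\varphi(u_j^\delta)\to\tau^j$.

For any such corners we have $y(u_j^\delta)\to\tau^j$. Hence for small $\delta$
they are in counterclockwise order, and on $A_j$ the function $y$ runs
monotonically along $\partial T$ from $y(u_{j+1}^\delta)$ to
$y(u_{j+2}^\delta)$. Replacing those of its values that are not in $S_j$ by the
nearer endpoint of $S_j$, we see that $\varphi$ is $o(1)$-monotone on
$\partial D_\delta$.

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:rigid} now gives $\varphi-\varphi_{D_\delta}=o(1)$ on $D_\delta$,
and so $h_j-h_j^{D_\delta}=o(1)$.

Next, suppose that a vertex $v$ is joined to each arc $A_j$ by a curve in
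$D_\delta$ of small diameter. By Lemma~\ref{lem:koebe}, $\varphi(v)$ is then close
to each $\varphi(A_j)$, hence, for small $\delta$, to all three sides of $T$.
This is impossible, so $r$ is bounded below as $\delta\to0$. Since
$L\le2/\delta$, Theorem~\ref{thm:lattice} gives
$H_j^\delta-h_j^{D_\delta}=o(1)$. Adding the two estimates proves
Theorem~\ref{thm:main}.\qed

\section{Appendix: Two classical estimates}\label{sec:app}

Apart from textbook complex analysis and planar duality, we have used only the
following two results.

\begin{lem}[One-arm bound]\label{lem:rsw}
There are constants $C$ and $\lambda>0$ such that, for every $R>0$, a given
hexagon belongs to a connected union of yellow hexagons of diameter at least $R$
with probability at most $C(\delta/R)^\lambda$.
\end{lem}

This is the standard consequence of the estimates of L.~Russo \cite{Russo} and
of P.~Seymour and D.~Welsh \cite{SW}, applied in disjoint concentric annuli. For
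the triangular lattice see \cite{Kesten,Werner}. It was used only for
(\ref{eq:tripod}).

\begin{lem}[Koebe's lemma]\label{lem:koebe}
Let $\varphi$ map a simply connected domain $\Omega$ conformally onto the
interior of $T$. For every $\eps>0$ there is $s>0$ such that each curve in
$\Omega$ of spherical diameter less than $s$ has an image of diameter less than
$\eps$.
\end{lem}

With the unit disc in place of $T$, this says that a univalent function cannot
tend to a constant, finite or infinite, along a sequence of arcs whose diameters
are bounded below; see \cite[Chapter~9]{Pommerenke}. The statement for $T$
follows because the Riemann map of the disc onto $T$ is uniformly continuous. It
was used only in Section~\ref{sec:limit}.

\end{document}
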